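\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\runsort}{\mathsf{runsort}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{The Runsort Permuton from a Single Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a uniformly random permutation of $\{1,\ldots,n\}$, cut it into its ascending runs, and rearrange the runs so that their first entries increase. Alon, Defant, and Kravitz proved that the scaled plot of the result converges to an explicit permuton. We give a short proof of their theorem. The distribution function of the limit is $\min\{y,xe^{y-1}\}$, and one explicit martingale yields both this formula and concentration around it. The argument also gives an almost sure convergence rate of $O(\sqrt{(\log n)/n})$ and explains why the interior density does not depend on $x$.
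\end{abstract}

\maketitle

\section{Introduction}

A \emph{permuton} is a Borel probability measure on $[0,1]^2$ whose two marginals are uniform. Each permutation $\pi=\pi_1\cdots\pi_n$ in the symmetric group $S_n$ gives rise to a permuton $\gamma_\pi$, which spreads mass $1/n$ evenly over each of the $n$ squares $[\frac{i-1}{n},\frac in]\times[\frac{\pi_i-1}{n},\frac{\pi_i}{n}]$. We compare permutons using the distance
\[d_\square(\gamma,\gamma')=\sup_B|\gamma(B)-\gamma'(B)|,\]
where $B$ ranges over the axis-parallel rectangles in $[0,1]^2$. This distance metrizes weak convergence of permutons \cite{Hoppen}; see \cite{BFW} for a recent survey of the subject.

Cutting a sequence of distinct real numbers at each of its descents breaks it into increasing blocks, called \emph{runs}. The permutation $\runsort(\pi)$ lists the runs of $\pi$ in increasing order of their first entries. Thus $482617935$, whose runs are $48$, $26$, $179$, and $35$, is sent to $179263548$.

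Alexandersson and Nabawanda \cite{peaks} saw a boundary curve in plots of $\runsort(\pi)$ for large random $\pi$ and asked whether it has a limit. Alon, Defant, and Kravitz \cite{ADK} found both the curve and the limiting permuton. To state their result, put
\[\mathcal C=\{(x,y)\in[0,1]^2:x=ye^{1-y}\}\quad\text{and}\quad\mathcal C^+=\{(x,y)\in[0,1]^2:x<ye^{1-y}\}.\]
Their \emph{runsort permuton} is the measure
\[\R(B)=\int_{B\cap\,\mathcal C^+}e^{y-1}\,dx\,dy+\int_{B\cap\,\mathcal C}(1-y)\,dy,\]
where the second integral is over those $y$ for which $(ye^{1-y},y)\in B$. We prove their convergence theorem \cite[Theorem~1.1]{ADK} with an explicit error bound.

\begin{theorem}[Main Theorem]\label{thm:main}
For each $n$, let $\pi^{(n)}$ be a uniformly random element of $S_n$. If $\varepsilon>0$ and $n>128/\varepsilon$, then
\[\mathbb P\left[d_\square(\gamma_{\runsort(\pi^{(n)})},\R)\geq\varepsilon\right]\leq 6n^2e^{-\varepsilon^2n/3840}.\]
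In particular, for fixed $\varepsilon$ this probability tends to $0$ as $n\to\infty$.
\end{theorem}

With $\varepsilon=120\sqrt{(\log n)/n}$, the bound is $6n^{-7/4}$, which is summable. The Borel--Cantelli Lemma therefore shows that, with probability $1$, the measures $\gamma_{\runsort(\pi^{(n)})}$ converge to $\R$ at rate $O(\sqrt{(\log n)/n})$. This holds for every joint distribution of the permutations $\pi^{(n)}$.

The only earlier proof that we know is the one in \cite{ADK}. It obtains concentration by truncating long runs and bounding the effect of a transposition. It then treats $\mathcal C$ and $\mathcal C^+$ separately, the latter through a recurrence for the probability that a given entry lands in a given position. (This also produces pointwise estimates for those probabilities, which we do not pursue.) We replace all of these steps with one count: the number of entries of height at most $t$ in runs that start at height at most $s$. The only result that we quote in the proof is Azuma's Inequality.

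Several ingredients come from earlier work. The curve $\mathcal C$ is found in \cite[Section~3]{ADK} from the mean of what is essentially the case $t=1$ of our count. Studying runs through independent uniform variables is classical \cite[Section~5.1.3]{Knuth}, and handling permutons through their distribution functions is standard \cite{Hoppen}. The device of adding a bounded correction to a sum to turn it into a martingale goes back to Gordin \cite{Gordin}; Glynn and Ormoneit \cite{GO} used it to prove exponential tail bounds for Markov chains.

Section~\ref{sec:martingale} estimates the count, and Section~\ref{sec:distribution} relates it to distribution functions. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:horizontal}, which is not needed for the proof, comments on the ``horizontal uniformity'' of $\R$ observed in \cite{ADK}.

\subsection{Notation}
Throughout, $U_1,\ldots,U_n$ are independent and uniform on $[0,1]$; we discard the null event that two of them are equal. Let $\pi_i=\#\{j:U_j\leq U_i\}$ be the rank of $U_i$. By symmetry, $\pi$ is uniform on $S_n$, and its runs occupy the same positions as the runs of $U_1\cdots U_n$. We set $\sigma=\runsort(\pi)$. The indicator of an event $A$ is $\mathbf 1[A]$.

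\section{Concentration of Run Counts}\label{sec:martingale}

Let $M_i$ be the first term of the run of $U_1\cdots U_n$ that contains $U_i$. For $s,t\in[0,1]$, define
\[N(s,t)=\#\{i:M_i\leq s\text{ and }U_i\leq t\}.\]
Since $M_i\leq U_i$, we have
\begin{equation}\label{eq:diagonal}
N(s,t)=N(t,t)=\#\{i:U_i\leq t\}\qquad\text{whenever }s\geq t.
\end{equation}
It is thus enough to estimate $N(s,t)$ for $s\leq t$. We use Azuma's Inequality in the following form.

\begin{proposition}[\cite{Azuma}]\label{prop:azuma}
Suppose that, for $1\leq i\leq n$, the random variable $D_i$ is a function of $U_1,\ldots,U_i$ with $|D_i|\leq c$ and $\mathbb E[D_i\mid U_1,\ldots,U_{i-1}]=0$. Then, for all $\lambda>0$,
\[\mathbb P\left[|D_1+\cdots+D_n|\geq\lambda\right]\leq 2e^{-\lambda^2/(2c^2n)}.\]
\end{proposition}

The idea of the next proof is to read the sequence from left to right, keeping track of how much the current run is still expected to add to the count. Section~\ref{sec:horizontal} explains why this leads to an exponential weight.

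\begin{lemma}\label{lem:count}
If $0\leq s\leq t\leq1$ and $\delta>0$, then
\[\mathbb P\left[\left|\frac{N(s,t)}{n}-se^{t-s}\right|\geq\delta+\frac2n\right]\leq2e^{-\delta^2n/15}.\]
\end{lemma}

\begin{proof}
For $1\leq i\leq n$, define the following functions of $U_1,\ldots,U_i$:
\[X_i=\mathbf 1[M_i\leq s\text{ and }U_i\leq t],\qquad V_i=\max\{U_i,s\},\qquad W_i=X_ie^{t-V_i}.\]
Also set $X_0=W_0=0$ and $V_0=s$. Then $N(s,t)=X_1+\cdots+X_n$. When $X_i=1$ we have $0\leq V_i\leq t$, so $X_i\leq W_i\leq eX_i$ always.

If $U_i\leq s$, then $X_i=1$. If $U_i>s$, then $X_i=1$ exactly when $U_i$ extends a run that started at or below $s$ and $U_i\leq t$; equivalently, $X_{i-1}=1$ and $U_{i-1}<U_i\leq t$. Hence
\[X_i=\mathbf 1[U_i\leq s]+X_{i-1}\mathbf 1[V_{i-1}<U_i\leq t].\]
Multiplying by $e^{t-V_i}$ and integrating over $U_i$ gives
\[\mathbb E[W_i\mid U_1,\ldots,U_{i-1}]=se^{t-s}+X_{i-1}\int_{V_{i-1}}^te^{t-u}\,du=se^{t-s}+W_{i-1}-X_{i-1}.\]
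The differences $D_i=W_i-\mathbb E[W_i\mid U_1,\ldots,U_{i-1}]$ have conditional mean $0$ and satisfy $|D_i|\leq e$, and their sum telescopes:
\[D_1+\cdots+D_n=N(s,t)-nse^{t-s}+(W_n-X_n).\]
Since $0\leq W_n-X_n<2$ and $2e^2<15$, the lemma follows from Proposition~\ref{prop:azuma} with $c=e$ and $\lambda=\delta n$.
\end{proof}

\section{The Distribution Functions}\label{sec:distribution}

For a measure $\gamma$ on $[0,1]^2$, write $F_\gamma(x,y)=\gamma([0,x]\times[0,y])$. If $\gamma$ is a permuton, then a horizontal or vertical strip has mass equal to its width, so
\begin{equation}\label{eq:lipschitz}
|F_\gamma(x,y)-F_\gamma(x',y')|\leq|x-x'|+|y-y'|.
\end{equation}
The counts $N(s,t)$ give exact values of $F_{\gamma_\sigma}$.

\begin{lemma}\label{lem:identity}
For all $s,t\in[0,1]$, we have
\[F_{\gamma_\sigma}\left(\frac{N(s,1)}{n},\frac{N(t,t)}{n}\right)=\frac{N(s,t)}{n}.\]
\end{lemma}

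\begin{proof}
Sorting moves the runs with the smallest first terms to the front, so $\pi_i$ is among the first $N(s,1)$ entries of $\sigma$ if and only if $M_i\leq s$. By \eqref{eq:diagonal}, we have $\pi_i\leq N(t,t)$ if and only if $U_i\leq t$. Thus exactly $N(s,t)$ of the first $N(s,1)$ entries of $\sigma$ are at most $N(t,t)$, and each contributes mass $1/n$.
\end{proof}

Next we compute $F_\R$. The map $s\mapsto se^{1-s}$ is an increasing bijection from $[0,1]$ to itself, so we may use $s$ to parametrize the horizontal axis.

\begin{lemma}\label{lem:limit}
Let $s,y\in[0,1]$ and $x=se^{1-s}$. Then $F_\R(x,y)=y$ if $y\leq s$, and $F_\R(x,y)=se^{y-s}$ if $y\geq s$.
\end{lemma}

\begin{proof}
We integrate over the horizontal slices $[0,x]\times\{v\}$. For $v\leq s$, the slice contains every point of $\mathcal C^+\cup\mathcal C$ at height $v$, so it contributes $ve^{1-v}\cdot e^{v-1}+(1-v)=1$. For $v>s$, the slice lies inside $\mathcal C^+$, so it contributes $xe^{v-1}=se^{v-s}$. Integrating over $0\leq v\leq y$ gives $y$ if $y\leq s$, and $s+\int_s^yse^{v-s}\,dv=se^{y-s}$ if $y\geq s$.
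\end{proof}

Equivalently, $F_\R(x,y)=\min\{y,xe^{y-1}\}$. In particular, $F_\R(x,1)=x$ and $F_\R(1,y)=y$, which confirms that $\R$ is a permuton.

\section{Completing the Proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\varepsilon/16$. Fix $(x,y)\in[0,1]^2$, write $x=se^{1-s}$ with $s\in[0,1]$, and let $r=\min\{s,y\}$. Then $N(s,y)=N(r,y)$ by \eqref{eq:diagonal}, and $F_\R(x,y)=re^{y-r}$ by Lemma~\ref{lem:limit}. Apply Lemma~\ref{lem:count} to the pairs $(s,1)$, $(y,y)$, and $(r,y)$. With probability at least $1-6e^{-\delta^2n/15}$, the three numbers
\[\frac{N(s,1)}{n},\qquad\frac{N(y,y)}{n},\qquad\frac{N(s,y)}{n}\]
are within $\delta+2/n$ of $x$, $y$, and $F_\R(x,y)$, respectively. In that case, Lemma~\ref{lem:identity} and \eqref{eq:lipschitz} give
\[|F_{\gamma_\sigma}(x,y)-F_\R(x,y)|\leq3\delta+6/n.\]

By a union bound, with probability at least $1-6n^2e^{-\delta^2n/15}$ this inequality holds at the centers of all $n^2$ cells of the $n\times n$ grid. Every point of $[0,1]^2$ is within $1/(2n)$ of such a center in each coordinate, so \eqref{eq:lipschitz} then yields $|F_{\gamma_\sigma}-F_\R|\leq3\delta+8/n$ everywhere. The mass that a permuton gives to a rectangle is a signed sum of the values of its distribution function at the four corners. Therefore
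\[d_\square(\gamma_\sigma,\R)\leq12\delta+32/n<\varepsilon,\]
where the last step uses $n>128/\varepsilon$. Since $\delta^2/15=\varepsilon^2/3840$, this is the claimed bound.
\end{proof}

\section{Horizontal Uniformity}\label{sec:horizontal}

The density of $\R$ on $\mathcal C^+$ does not depend on $x$, and the authors of \cite{ADK} remark that they know no direct reason for this. The weight in the proof of Lemma~\ref{lem:count} supplies one.

Start a run at a value $u\leq t$, and continue it using an infinite sequence of independent uniform variables. The next $k$ terms are increasing and lie in $(u,t]$ with probability $(t-u)^k/k!$. So the expected number of terms of the run that are at most $t$, including $u$ itself, is
\[\sum_{k\geq0}\frac{(t-u)^k}{k!}=e^{t-u}.\]
Taking $t=1$ shows that the expected length of the whole run is $e^{1-u}$. The ratio of these two expectations is $e^{t-1}$, whatever the value of $u$. The starting value decides where the run is placed by $\runsort$, but it has no effect on this ratio.

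Lemma~\ref{lem:count} turns this observation into a statement about $\sigma$ that makes no reference to $\R$. For fixed $0<s\leq t\leq1$, the ratio $N(s,t)/N(s,1)$ tends to $e^{t-1}$ in probability. By Lemma~\ref{lem:identity}, this ratio is the proportion of the first $N(s,1)$ entries of $\sigma$ that are at most $N(t,t)$, and $N(t,t)/n$ tends to $t$ in probability. This accounts for the term $xe^{y-1}$ in $F_\R$. The curve $\mathcal C$ is where that term reaches the upper bound $y$ imposed by the uniform marginals.

\begin{thebibliography}{9}

\bibitem{peaks}
P. Alexandersson and O. Nabawanda, Peaks are preserved under run-sorting. \emph{Enumer. Combin. Appl.}, {\bf 2} (2022), Article \#S2R2.

\bibitem{ADK}
N. Alon, C. Defant, and N. Kravitz, The runsort permuton. \emph{Adv. Appl. Math.}, {\bf 139} (2022), 102361. Numbering refers to arXiv:2106.14762.

\bibitem{Azuma}
K. Azuma, Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.}, {\bf 19} (1967), 357--367.

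\bibitem{BFW}
J. Borga, V. F\'eray, and P. Winkler, Permutons. Preprint (2026), arXiv:2611.12104.

\bibitem{GO}
P. W. Glynn and D. Ormoneit, Hoeffding's inequality for uniformly ergodic Markov chains. \emph{Statist. Probab. Lett.}, {\bf 56} (2002), 143--146.

\bibitem{Gordin}
M. I. Gordin, The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR}, {\bf 188} (1969), 739--741.

\bibitem{Hoppen}
C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath, and R. M. Sampaio, Limits of permutation sequences. \emph{J. Combin. Theory Ser. B}, {\bf 103} (2013), 93--113.

\bibitem{Knuth}
D. E. Knuth, \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}, second edition. Addison--Wesley, 1998.

\end{thebibliography}

\end{document}
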